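\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{{\varepsilon}}
\def\tr{{\widetilde\rho}}
\def\cN{{\mathcal N}}
\def\cK{{\mathcal K}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{The general theory for non-autonomous nonlinear wave equations with characteristic weights\\ in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the shortest lifespan of small solutions in the class of fully nonlinear wave equations whose nonlinear terms carry characteristic weights. The dimension is arbitrary, the weights need only be doubling, and terms of several orders may be present. Up to constant factors in the time and in the size of the data, this lifespan is the breakdown time of an explicit numerical recursion. For one power weight we solve the recursion in all cases, including the critical ones. The region of global existence depends on the parity of the dimension. For several power weights we find the exponent of the combined effect.
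\end{abstract}

\section{Introduction}

The general theory for nonlinear wave equations asks how long small solutions survive when only the size of the nonlinear term is known. We study this question for
\begin{equation}\label{IVP}
\left\{
\begin{array}{ll}
u_{tt}-\Delta u=H(x,t,u,Du,\nabla Du)&\mbox{in}\ \R^n\times(2,\infty),\\
u(x,2)=\e f(x),\quad u_t(x,2)=\e g(x)&\mbox{for}\ x\in\R^n,
\end{array}\right.
\end{equation}
where $n\ge1$, $D=(\partial_t,\nabla)$, and $f,g$ are smooth and supported in $\{|x|\le1\}$. A dilation and a shift of time bring any compactly supported data to this form. The lifespan $T(\e)$ is the supremum of those $T$ for which a classical solution exists on $[2,T)$.

The answer is classical when $H$ is independent of $(x,t)$ and vanishes to order $p$ at the origin. For example,
\[
T(\e)\ge\left\{
\begin{array}{lll}
c\e^{-(p-1)/2}&\mbox{for}\ n=1&\mbox{(Li, Yu and Zhou \cite{LYZ})},\\
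c\e^{-2}&\mbox{for}\ n=3,\ p=2&\mbox{(Lindblad \cite{L})},\\
\exp(c\e^{-2})&\mbox{for}\ n=4,\ p=2&\mbox{(Li and Zhou \cite{LZ95})}.
\end{array}\right.
\]
The full list is in \cite{LZ}, and a later refinement for $n=1$ is due to Takamatsu \cite{Tm}. Such a bound is called optimal if some equation of the class attains it. For the last one this was shown by Takamura and Wakasa \cite{TW}.

Kitamura, Takamura and Wakasa \cite{KTW} proposed to extend the theory to non-autonomous $H$. To find suitable hypotheses, they obtained sharp lifespan estimates for the one-dimensional model
\begin{equation}\label{model1}
u_{tt}-u_{xx}=\langle t+\langle x\rangle\rangle^{-1-a}\langle t-\langle x\rangle\rangle^{-1-b}|u|^p .
\end{equation}
Other weighted semilinear models on the line are treated in \cite{KMT,Kit,LRST}. Blow-up results for special weights in higher dimensions are in \cite{BKZ,MT}. Takamura's survey \cite{T} describes this program and names the combined effect of terms with different weights as a missing step. To our knowledge, no general theory with such weights has been available, even for $n=1$. Here we construct one in every dimension and prove that it is optimal.

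We first describe the class of equations. Set
\[
m=\frac{n-1}2,\quad r=|x|,\quad \tau=t+r,\quad \rho=t-r,\quad \tr=\frac{t^2-r^2}{t}.
\]
The solutions are supported in $\Omega=\{t\ge2,\ \rho\ge1\}$, where $t\le\tau\le2t$ and $\rho\le\tr\le2\rho$. Let $\Gamma$ denote Klainerman's vector fields \cite{Kl}
\[
L_0=t\partial_t+x\cdot\nabla,\qquad L_i=t\partial_i+x_i\partial_t,\qquad x_i\partial_j-x_j\partial_i .
\]
Fix integers $p_1,\dots,p_\ell\ge2$ and positive functions $F_1,\dots,F_\ell$ on $[1,\infty)^2$ with
\begin{equation}\label{doubling}
F_i(t',\rho')\le CF_i(t,\rho)\quad\mbox{whenever}\ t'/t,\ \rho'/\rho\in[1/2,2].
\end{equation}
Write $\Lambda u=(u,\tr Du,\tr\nabla Du)$. The class $\mathcal H$ consists of the smooth $H$ which vanish to second order at $(u,Du,\nabla Du)=0$ and which, for $(x,t)\in\Omega$ and $|\Lambda u|\le1$, have the form
\begin{equation}\label{class}
H=\sum_{i=1}^\ell H_i(x,t,\Lambda u),\qquad
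|\Gamma^I\partial_\lambda^\beta H_i(x,t,\lambda)|\le C_{I\beta}F_i(t,\rho)|\lambda|^{(p_i-|\beta|)_+}
\end{equation}
for all $I,\beta$. For instance, after our normalization of the coordinates, the weight in (\ref{model1}) times any smooth function of $(u,Du,\nabla Du)$ of order $p$ satisfies (\ref{class}) with $F_1=t^{-1-a}\rho^{-1-b}$. A monomial with $q$ differentiated factors satisfies it with $b$ replaced by $b+q$.

Next we define the recursion. For integers $k,j\ge0$ and $z\ge0$, put
\[
N_{kj}(z)=\sum_{i=1}^\ell\mu^i_{kj}z^{p_i},\qquad \mu^i_{kj}=2^{k+j-m(p_i-1)k}F_i(2^k,2^j).
\]
By (\ref{doubling}) there is $M>0$ such that $\mu^i_{kj}$ changes by at most a factor $2^M$ when $k$ or $j$ changes by one. The decay of the fundamental solution and of the free wave inside the light cone is recorded by
\begin{equation}\label{kappa}
(\kappa,\nu)=\left\{
\begin{array}{ll}
(m,m)&\mbox{if $n=1$ or $n$ is even, and $\int g\,dx\ne0$},\\
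(m,m+1)&\mbox{if $n$ is even and $\int g\,dx=0$},\\
(0,\infty)&\mbox{if $n=1$ and $\int g\,dx=0$},\\
(\infty,\infty)&\mbox{if $n\ge3$ is odd}.
\end{array}\right.
\end{equation}
We call the last two lines the Huygens cases. In them, $\infty$ is always to be read as one fixed finite number not less than $M+1$. In Theorems \ref{thm3} and \ref{thm4} we take this number so large that the formulas do not depend on it.

For $0\le j\le k$, define $W_{kj}=W_{kj}(\e)$ by induction on $j$:
\begin{equation}\label{rec}
W_{kj}=\e2^{-\nu j}+\sum_{0\le j'<j}\ \sum_{k'=j'}^k2^{-\kappa(j-k')_+}N_{k'j'}(W_{k'j'}).
\end{equation}
This number will bound $t^m|u|$ on the set where $t\approx2^k$ and $\rho\approx2^j$. Let $K(\e)$ be the supremum of the integers $K$ such that
\begin{equation}\label{test}
\sum_{l=k}^KN_{lj}(W_{kj})\le W_{kj}\le2^{mk}\quad\mbox{for all}\ 0\le j\le k\le K,
\end{equation}
and set $T_*(\e)=2^{K(\e)}$. It is nonincreasing in $\e$ and may be infinite.

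\begin{thm}\label{thm1}
Let $n\ge1$ and $H\in\mathcal H$. There are $C,\e_1>0$ such that
\[
T(\e)\ge T_*(C\e)\quad\mbox{for}\ 0<\e\le\e_1 .
\]
\end{thm}

For the converse, let $\theta=1$ if $n$ is a multiple of $4$, and $\theta=0$ otherwise. Fix a smooth $\Theta\ge0$ with $\Theta(v)=0$ for $v\le2$ and $\Theta(v)=v^2$ for $v\ge3$.

\begin{thm}\label{thm2}
Let $(f,g)\not\equiv0$ be radial. If $n$ is even, assume that $\int f\,dx$ and $\int g\,dx$ are not both zero. There are smooth coefficients $c_i(x,t)\ge0$, independent of $\e$, such that
\begin{equation}\label{model}
H=\sum_{i=1}^\ell c_i(x,t)v^{p_i}+c_0(x,t)\Theta(v),\qquad v=u+\theta\rho u_t,
\end{equation}
belongs to $\mathcal H$ and, for one of the data $\pm(f,g)$ and all small $\e$,
\[
T(\e)\le CT_*(c\e).
\]
Here $c,C>0$ are independent of $\e$. The same upper bound holds with $v=|u|$ in (\ref{model}).
\end{thm}

In particular, \emph{small data global existence holds for every equation of the class if and only if $K(\e)=\infty$ for some $\e>0$}, where one takes $\nu=\kappa$.

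We now evaluate $T_*$ for one power weight $F_1=t^{-1-a}\rho^{-1-b}$ with $a,b\in\R$ and $p_1=p$. Set
\[
A=a+m(p-1),\quad \bar A=\min(A,\kappa),\quad \gamma=-A-b-(p-1)\bar A,\quad \sigma=p(\nu-\bar A).
\]
Let $d=1$ if $A=\kappa$, and $d=0$ otherwise. If $A>0$ or $b<0$, define
\begin{equation}\label{E1}
E(T)=\left\{
\begin{array}{ll}
1&\mbox{for}\ \gamma<0,\\
(\log T)^{1+pd}&\mbox{for}\ \gamma=0<\sigma,\\
(\log T)^{p(1+d)}&\mbox{for}\ \gamma=0=\sigma,\\
T^\gamma(\log T)^{d(p-1)}&\mbox{for}\ 0<\gamma<\sigma,\\
T^\gamma(\log T)^{(1+d)(p-1)}&\mbox{for}\ 0<\gamma=\sigma,\\
T^{p\gamma-(p-1)\sigma}&\mbox{for}\ \gamma>\sigma.
\end{array}\right.
\end{equation}
Let $E_0(T)=T^{-A}$ for $A<0$ and $E_0(T)=\log T$ for $A=0$. If $A\le0\le b$, define
\begin{equation}\label{E2}
E(T)=\left\{
\begin{array}{ll}
E_0(T)^p&\mbox{for}\ b>0,\\
E_0(T)^p\log T&\mbox{for}\ b=0<\nu,\\
E_0(T)^p(\log T)^p&\mbox{for}\ b=0=\nu.
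\end{array}\right.
\end{equation}

\begin{thm}\label{thm3}
Let $\ell=1$ and $F_1=t^{-1-a}\rho^{-1-b}$. If $A>0$ and $\gamma<0$, then $T_*(\e)=\infty$ for small $\e$. In all other cases, for small $\e$,
\[
c\e^{-p(p-1)}\le E(T_*(\e))\le C\e^{-p(p-1)} .
\]
\end{thm}

\begin{thm}\label{thm4}
Let $F_i=t^{-1-a_i}\rho^{-1-b_i}$, $A_i=a_i+m(p_i-1)$ and $\bar A_i=\min(A_i,\kappa)$ for $1\le i\le\ell$. As $\e\to0$, the quotient $\log T_*(\e)/\log(1/\e)$ tends to the least of the numbers
\[
\frac{p_i-1}{(-A_i)_+},\qquad
\frac{p_i-1}{(-A_i-b_i-(p_i-1)\nu)_+},\qquad
\frac{p_l(p_i-1)}{(-A_i-b_i-(p_i-1)\bar A_l)_+}
\]
over $1\le i,l\le\ell$, where $1/0=\infty$.
\end{thm}

The term $c_0\Theta(v)$ in (\ref{model}) only detects a failure of the second inequality in (\ref{test}). The upper bounds in Theorems \ref{thm3} and \ref{thm4} hold for the lifespan of (\ref{model}) even when this term is omitted.

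\begin{rem}
For $n=1$, Theorem \ref{thm3} gives exactly the two tables of \cite{KTW}. Thus, for integer $p$, their estimates are the optimal ones for the whole fully nonlinear class. For $a=b=-1$ it gives the classical bounds that require no structural condition, including the three quoted above, by a single proof. For $n=p=2$, $a=0$ and $b=-1$ it gives the orders $\exp(c\e^{-1/2})$ and $\exp(c\e^{-2/3})$ found in \cite{IKTW} for scale-invariant damping.

In Theorem \ref{thm4}, the third number with $i\ne l$ is the combined effect. For $H=u_t^3+u^4$ and $n=2$ it equals $18$, as in Katayama \cite{Kat} and Han and Zhou \cite{HZ}. It also agrees with the autonomous exponents in \cite{HWY,MST}.
\end{rem}

\begin{rem}
For odd $n\ge3$ the region of global existence is $A>0$, $pA+b>0$. For the other $n$ one needs in addition $a+b+(n-1)(p-1)>0$. Raising the dimension can therefore destroy global existence. With $p=2$ and $F_1=t^{-4}\rho^5$, all small solutions are global for $n=3$ and $n=5$, while the optimal lifespan for $n=4$ is $\exp(c/\e)$.
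\end{rem}

\begin{rem}
As in the autonomous theory, the orders are integers and optimality refers to the class. An equation with more structure may live longer. Since (\ref{class}) treats $u$ and $\tr Du$ alike, we use neither null conditions nor the divergence form of $u^{p-1}Du$, and the improvements based on them are not claimed. Powers of $\langle x\rangle$ are not characteristic weights and are not covered.
\end{rem}

The existence proof follows the majorant idea of John \cite{J79}, with $L^2$ norms on dyadic space-time blocks in place of pointwise values. Such blocks were used by Metcalfe, Tataru and Tohaneanu \cite{MTT}. Our linear estimate loses no derivatives and no logarithms. It combines a kernel bound uniform in the spherical harmonics, in the spirit of \cite{LZ95,LS}, with the hyperbolic coordinates used by Tataru \cite{Tat}. The highest derivatives are estimated with a loss of powers of $\rho$ but no loss in $t$, and interpolation absorbs that loss. For the blow-up we restore positivity in high dimensions by placing the coefficients on a lacunary family of rectangles. The averaging arguments there and in Section 5 are variants of the test function method of Mitidieri and Pohozaev \cite{MP}.

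Section 2 collects the tools. Theorem \ref{thm1} is proved in Section 3, Theorem \ref{thm2} in Section 4, and Theorems \ref{thm3} and \ref{thm4} in Section 5.

\section{Preliminaries}

Positive constants $c,C$ never depend on $\e$, on the dyadic indices or on the length of the time interval. We write $X\approx Y$ for $cY\le X\le CY$.

\subsection{The recursion}

The function $N_{kj}$ is convex, and $N_{kj}(z)/z^2$ is nondecreasing. Also $N_{kj}(2z)\le2^{p^*}N_{kj}(z)$ with $p^*=\max p_i$. For a positive array $Y$, set
\[
\cN[Y]_{kj}=\sum_{j'=0}^{j}\sum_{k'=j'}^k2^{-\kappa(j-k')_+}N_{k'j'}(Y_{k'j'}).
\]
Unlike (\ref{rec}), this includes $j'=j$. All the proofs pass through the inequality
\begin{equation}\label{S}
\e2^{-\nu j}+\cN[Y]_{kj}\le C_0Y_{kj}\quad\mbox{for}\ 0\le j\le k\le K .
\end{equation}

\begin{lem}\label{lem:rec}
{\rm(i)} Let $K\le K(\e)$. Then $W$ solves (\ref{S}) with $C_0=C_0(p^*)$. Moreover $W_{kj}$ is nondecreasing in $k$, and
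\begin{equation}\label{slow}
2^{-\nu}W_{kj}\le W_{k,j+1}\le C_0W_{kj}\quad\mbox{for}\ j<k\le K.
\end{equation}
{\rm(ii)} If $Y$ solves (\ref{S}) with $C_0\ge1$, and $Y_{kj}\le C_02^{mk}$, then $K\le K(\e/(2C_0^2))$.
\end{lem}

\begin{proof}
(i) The monotonicity and the first inequality in (\ref{slow}) follow term by term from (\ref{rec}), because $\nu\ge\kappa$. For $Y=W$, the left side of (\ref{S}) equals $W_{kj}+\sum_{l=j}^kN_{lj}(W_{lj})$. Group the indices $l$ according to
\[
2^{-i-1}W_{kj}<W_{lj}\le2^{-i}W_{kj},\qquad i\ge0.
\]
Let $l_i$ be the first index of a nonempty group. By (\ref{test}), that group contributes at most
\[
2^{p^*}\sum_{l=l_i}^KN_{lj}(W_{l_ij})\le2^{p^*}W_{l_ij}\le2^{p^*-i}W_{kj}.
\]
Summing in $i$ gives (\ref{S}). Since $W_{k,j+1}$ is at most the left side of (\ref{S}), we also obtain (\ref{slow}).

(ii) Put $S_{kj}=C_0^{-2}\e2^{-\nu j}+\cN[Y/C_0]_{kj}$. Then $S_{kj}\le Y_{kj}/C_0\le2^{mk}$. Hence $N_{kj}(S_{kj})\le S_{kj}$, and $N_{lj}(S_{lj})\le S_{lj}-S_{l-1,j}$ for $l>j$. It follows that
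\[
\sum_{l=k}^K\frac{N_{lj}(S_{kj})}{S_{kj}^2}\le\sum_{l=k}^K\frac{N_{lj}(S_{lj})}{S_{lj}^2}
\le\frac1{S_{kj}}+\sum_{l=k+1}^K\frac{S_{lj}-S_{l-1,j}}{S_{lj}^2}\le\frac2{S_{kj}} .
\]
Induction on $j$ shows that $W=W(\e/(2C_0^2))$ satisfies $W\le S/2$. So $N_{lj}(W_{kj})/W_{kj}\le N_{lj}(S_{kj})/(2S_{kj})$, and (\ref{test}) follows.
\end{proof}

\subsection{Blocks and vector fields}

In $\Omega$ we have $|\Gamma^I\tr^{\pm1}|\le C_I\tr^{\pm1}$ and $|\Gamma^I(x/t)|\le C_I$. Also
\begin{equation}\label{DG}
\tr\partial_t=L_0-\sum_i\frac{x_i}tL_i,\qquad \tr\partial_i=\frac{\tr}{t}L_i-\frac{x_i}t\tr\partial_t .
\end{equation}
The commutator $[\Gamma,D]$ is a constant combination of the components of $D$, and $[\Gamma,\Box]$ is a constant multiple of $\Box=\partial_t^2-\Delta$.

Divide $\Omega$ into the blocks
\[
B_{kj}=\{2^k\le t<2^{k+1},\ 2^j\le\rho<2^{j+1}\},\qquad k\ge1,\quad 0\le j\le k.
\]
Their volumes are $\approx2^{k+j+2mk}$. Given $T\ge4$, set
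\[
\|v\|_{kj,s}=2^{-(k+j)/2}\sum_{|I|\le s}\|\Gamma^Iv\|_{L^2(B_{kj}\cap\{t\le T\})},\qquad
[v]_{kj,s}=\|v\|_{kj,s}+\|\tr Dv\|_{kj,s}.
\]
Then $[v]_{kj,s}\approx\sum_{|I|\le s}[\Gamma^Iv]_{kj,0}$.

A truncated block can be thin, so we enlarge it toward the past. For $2^k\le T$, let $t_k=\min(2^{k+1},T)$ and
\[
Q_{kj}=\left\{
\begin{array}{ll}
\{t_k/2\le t\le t_k,\ 2^j\le\rho\le2^{j+1}\}&\mbox{if}\ j\le k-3,\\
\{t_k/2\le t\le t_k,\ \rho\ge\max(1,2^{k-2})\}&\mbox{if}\ j\ge k-2.
\end{array}\right.
\]
This set contains $B_{kj}\cap\{t\le T\}$. Up to a null set it is covered by the $B_{k'j'}\cap\{t\le T\}$ with $k'\in\{k-1,k\}$ and $|j'-j|\le2$. A star on a norm means that it is taken over $Q_{kj}$.

\begin{lem}\label{lem:calc}
Let $s=n+2$, and let $q\ge1$ and $s'\ge0$ be integers. Then
\begin{gather}
\sum_{|I|\le1}\sup_{Q_{kj}}|\Gamma^Iv|\le C2^{-mk}\|v\|^*_{kj,s},\label{Sob}\\
\|v\|^*_{kj,s+1}\le C(\|v\|^*_{kj,s})^{1-1/q}(\|v\|^*_{kj,s+q})^{1/q}.\label{int}
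\end{gather}
If $\sum_{|I|\le1}|\Gamma^I\lambda|\le\lambda_\infty\le1$ on $Q_{kj}$, then
\begin{equation}\label{Moser}
\|H_i(\cdot,\lambda)\|^*_{kj,s'}\le CF_i(2^k,2^j)\lambda_\infty^{p_i-1}\|\lambda\|^*_{kj,s'} .
\end{equation}
The same right side bounds $\|\Gamma^I\{H_i(\cdot,\lambda)\}-\partial_\lambda H_i\cdot\Gamma^I\lambda\|^*_{kj,0}$ for $|I|=s'+1$.
\end{lem}

\begin{proof}
If $j\le k-3$, then $r\ge t/2$ on $Q_{kj}$. We use the coordinates
\[
(t/t_k,\ \rho/2^j,\ x/r)\in[1/2,1]\times[1,2]\times S^{n-1}.
\]
We have
\[
L_0=t(\partial_t+\partial_r)-\rho\partial_r,\qquad \sum_i\frac{x_i}rL_i=r(\partial_t+\partial_r)+\rho\partial_r,
\]
and the angular part of $L_i$ is $t/r$ times a smooth field on the sphere. So the fields $\Gamma$ and the fields $t(\partial_t+\partial_r)$, $\rho\partial_r$, $x_i\partial_j-x_j\partial_i$ are combinations of each other with uniformly smooth coefficients.

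If $j\ge k-2$, division by $t_k$ maps $Q_{kj}$ onto $\{1/2\le t\le1,\ t-r\ge c\}$ with $1/8\le c\le1/4$. There the fields $\Gamma$ and $D$ are equivalent by (\ref{DG}).

In both cases $2^{-mk}\|\cdot\|^*_{kj,s'}$ is uniformly equivalent to the $H^{s'}$ norm on a uniformly Lipschitz domain of dimension $n+1$. This gives (\ref{Sob}) and (\ref{int}).

By the chain rule, $\Gamma^I\{H_i(\cdot,\lambda)\}$ is a sum of terms
\[
(\Gamma^J\partial_\lambda^\beta H_i)\prod_{l=1}^{|\beta|}\Gamma^{I_l}\lambda,\qquad |I_l|\ge1,\quad \sum_l|I_l|\le|I|.
\]
Those with $|\beta|\le1$ are estimated directly by (\ref{class}). Let $|\beta|\ge2$ and $|I|\le s'+1$. The Gagliardo--Nirenberg inequality for $\Gamma\lambda$ bounds the norm of the product by $C\lambda_\infty^{|\beta|-1}\|\lambda\|^*_{kj,s'}$. Since $(p_i-|\beta|)_++|\beta|-1\ge p_i-1$, the remaining assertions follow.
\end{proof}

\subsection{Known facts on wave equations}

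We use the local theory in \cite[Section 6.4]{H}, which covers (\ref{IVP}) after one differentiation. A smooth solution can be continued as long as its derivatives up to order three stay bounded and $\partial H/\partial(\nabla Du)$ stays small. It is supported in $\Omega$; see the appendix of \cite{J90}. Let $u^0$ be the free wave with data $(f,g)$. For small $\e$, the solution exists beyond $t=4$, and in each $C^N$ norm
\begin{equation}\label{local}
u^1:=u-\e u^0=O(\e^{p_*})\quad\mbox{on}\ \R^n\times[2,4],\qquad p_*=\min p_i .
\end{equation}

In the open forward cone the fundamental solution of $\Box$ equals
\begin{equation}\label{fund}
\varpi_n(t^2-r^2)^{-m},
\end{equation}
where the constant $\varpi_n$ vanishes exactly for odd $n\ge3$. Any free wave $v$ with smooth data in the unit ball satisfies $|v|\le Ct^{-m}\rho^{-m}$ in $\Omega$ \cite[Section 6.2]{H}, and so does $\Gamma^Iv$. If $\int g\,dx=0$, then $g$ is a divergence and $u^0$ is a sum of first derivatives of such waves. In that case (\ref{DG}) gains a factor $\rho^{-1}$. In the Huygens cases $u^0=0$ for $\rho\ge3$. Therefore, in all cases,
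\begin{equation}\label{free}
[u^0]_{kj,s}\le C2^{-\nu j}.
\end{equation}

Finally, let $n\ge2$ and let $v$ be the forward solution of $\Box v=G$. On spherical harmonics of degree $l$, with $\alpha=l+(n-2)/2$, we have
\begin{equation}\label{rep}
r^mv(r,t)=\iint_{t-t'>|r-r'|}\cK_\alpha(\xi)\,r'^mG(r',t')\,dr'dt',\qquad
\xi=\frac{r^2+r'^2-(t-t')^2}{2rr'} .
\end{equation}
In terms of Legendre functions, the kernel is
\begin{align*}
\cK_\alpha(\xi)&=\frac12P_{\alpha-1/2}(\xi)=\frac1\pi\int_0^{\arccos\xi}\frac{\cos\alpha y\,dy}{\sqrt{2(\cos y-\xi)}}&&(|\xi|<1),\\
\cK_\alpha(\xi)&=\frac{\cos\pi\alpha}\pi Q_{\alpha-1/2}(-\xi)=\frac{\cos\pi\alpha}\pi\int_{{\rm arccosh}|\xi|}^\infty\frac{e^{-\alpha y}\,dy}{\sqrt{2(\cosh y+\xi)}}&&(\xi<-1).
\end{align*}
See Cheeger and Taylor \cite{CT}, or \cite[Chapter 8, Section 8]{Tay}. The integrals show that, for all $\alpha\ge0$,
\begin{equation}\label{K0}
|\cK_\alpha(\xi)|\le\cK_0(\xi)\le C\Big(1+\log_+\frac1{|1+\xi|}\Big).
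\end{equation}

\section{Proof of Theorem \ref{thm1}}

The kernel of the recursion comes from the following linear estimate.

\begin{lem}\label{lem:lin}
Let $G\in L^2$ vanish outside $B_{k'j'}$, and let $v$ be the forward solution of $\Box v=G$. Then $v=0$ on $B_{kj}$ unless $k\ge k'$ and $j\ge j'$, and
\[
[v]_{kj,0}\le C2^{-\kappa(j-k')_+}2^{k'+j'}\|G\|_{k'j',0}.
\]
\end{lem}

\begin{proof}
The first assertion holds because $t$ and $\rho$ do not decrease along causal curves. Extending $G$ by zero for $t>T$, we may take $T=\infty$. By density we may take $G$ smooth and supported in the interior of the block. Put
\[
Y=2^{k'+j'}\|G\|_{k'j',0}=2^{(k'+j')/2}\|G\|_{L^2}.
\]

\medskip\noindent{\bf Case 1. $j\ge k'+3$.}
For $(x,t)\in B_{kj}$ and $(x',t')\in B_{k'j'}$ we have $t-t'\ge t/2$ and $t-t'-|x-x'|\ge\rho-\tau'\ge\rho/2$. By (\ref{fund}) and the Schwarz inequality,
\[
|v|+\tr|Dv|\le C|\varpi_n|2^{-m(k+j)}\|G\|_{L^1}\le C|\varpi_n|2^{-mk}2^{-m(j-k')}Y\quad\mbox{on}\ B_{kj}.
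\]
This proves the estimate, since $\kappa=m$ whenever $\varpi_n\neq0$.

\medskip\noindent{\bf Case 2. $j\le k'+2$.}
We show that $[v]_{kj,0}\le CY$ on every block. Let $n\ge2$. In the domain of integration in (\ref{rep}),
\[
|1+\xi|=\frac{|\tau'-\rho|\,(r+r'+t-t')}{2rr'}\ge\frac{|\tau'-\rho|}{r'}.
\]
On $B_{k'j'}$ this is at least $2^{-k'-1}|2t'-\rho'-\rho|$. Integrating first in $t'$ with $\rho'$ fixed, we obtain from (\ref{K0}) that
\[
\iint_{B_{k'j'}}\cK_0(\xi)^2\,dr'dt'\le C2^{k'+j'}.
\]
The Schwarz inequality and Parseval's identity on the sphere now give $r^m\|v(r\,\cdot,t)\|_{L^2(S^{n-1})}\le CY$ for all $r,t$. For $n=1$ this follows from $|v|\le\|G\|_{L^1}$. Hence
\begin{equation}\label{v0}
\|v\|_{kj,0}\le CY\quad\mbox{for all}\ k,j .
\end{equation}

For the derivatives, write $(x,t)=e^y(\omega\sinh\vartheta,\cosh\vartheta)$, so that $\tau=e^{y+\vartheta}$ and $\rho=e^{y-\vartheta}$. Then $\phi=e^{my}v$ solves
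\begin{equation}\label{hyp}
\phi_{yy}-(\Delta_{\bf H}+m^2)\phi=\widetilde G:=e^{(m+2)y}G
\end{equation}
on $\R\times{\bf H}^n$, where ${\bf H}^n$ is the hyperbolic space with volume element $dV$. The function $\phi$ vanishes for $y\le0$ and has compact support for each $y$.

We have $dxdt=e^{(2m+2)y}dydV$, and $e^{2y}\approx2^{k+j}$ on $B_{kj}$. Thus
\[
\|\phi\|_{L^2(B_{kj},dydV)}\approx\|v\|_{kj,0},\qquad\|\widetilde G\|_{L^2(dydV)}\approx Y.
\]
The support of $\widetilde G$ lies in a $y$-interval of bounded length. Since $-\Delta_{\bf H}\ge m^2$, the energy inequality for (\ref{hyp}) yields $\sup_y\|\phi_y\|_{L^2({\bf H}^n)}\le CY$.

Each block has bounded diameter in $(y,\vartheta)$. Take a uniformly Lipschitz cutoff $\zeta(y,\vartheta)$ which equals $1$ on $B_{kj}$ and is supported within unit distance of it. Its support meets a bounded number of blocks. Multiply (\ref{hyp}) by $\zeta^2\phi$ and integrate by parts. With (\ref{v0}) this gives
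\[
\iint\zeta^2|\nabla_{\bf H}\phi|^2dydV\le C\iint_{{\rm supp}\,\zeta}(\phi_y^2+\phi^2+\widetilde G^2)\,dydV\le CY^2 .
\]
The frame $e^{-y}(\partial_y,\nabla_{\bf H})$ arises from $D$ by a rotation and a Lorentz boost of norm $e^\vartheta$. Hence
\[
\rho|Dv|\le Ce^{-my}(|\phi|+|\phi_y|+|\nabla_{\bf H}\phi|),
\]
and $\|\tr Dv\|_{kj,0}\le CY$ follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Let $s=n+2$ and fix an integer $q\ge\nu+1$. Let $\delta>0$ be small; the constants below do not depend on it. Put $W=W(\delta^{-2}\e)$ and take a finite $K$ with $1\le K\le K(\delta^{-2}\e)$. Note that
\begin{equation}\label{eW}
\e2^{-\nu j}\le\delta^2W_{kj}.
\end{equation}
Suppose that a smooth solution exists on $[2,T]$, where $4\le T\le2^{K+1}$, and that
\begin{equation}\label{boot}
[u]_{kj,s}\le\delta W_{kj},\qquad[u]_{kj,s+q}\le\delta2^{qj}W_{kj}
\end{equation}
on all blocks with $k\le K$. This is true for $T=4$ by (\ref{local}) and (\ref{eW}). We shall improve both bounds by a factor $1/2$.

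\medskip\noindent{\bf Step 1. The nonlinear term.}
By Lemma \ref{lem:rec}(i), the bounds (\ref{boot}) hold for the starred norms up to a constant factor. Then (\ref{int}) gives $\|\tr Du\|^*_{kj,s+1}\le C\delta2^jW_{kj}$. By (\ref{DG}),
\[
\|\tr\nabla Du\|^*_{kj,s'}\le C2^{-j}\|\tr Du\|^*_{kj,s'+1}
\]
for each $s'$. Consequently
\begin{equation}\label{Lam}
\|\Lambda u\|^*_{kj,s}\le C\delta W_{kj},\qquad\|\Lambda u\|^*_{kj,s+q-1}\le C\delta2^{qj}W_{kj}.
\end{equation}
By (\ref{Sob}) and (\ref{test}),
\begin{equation}\label{pt}
\sum_{|I|\le1}|\Gamma^I\Lambda u|\le\lambda_\infty:=C\delta2^{-mk}W_{kj}\le C\delta\le1\quad\mbox{on}\ Q_{kj}.
\end{equation}
Set $\eta_{kj}=N_{kj}(W_{kj})/W_{kj}$, which is at most $1$ by (\ref{test}). The definition of $N_{kj}$ gives
\begin{equation}\label{eta}
\sum_iF_i(2^k,2^j)\lambda_\infty^{p_i-1}\le C\delta2^{-k-j}\eta_{kj}.
\end{equation}
Together with (\ref{Moser}) and (\ref{Lam}), this implies
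\begin{equation}\label{Hs}
2^{k+j}\|H\|_{kj,s}\le C\delta^2N_{kj}(W_{kj}).
\end{equation}

\medskip\noindent{\bf Step 2. The lower order bound.}
Let $\chi(t)$ be smooth, equal to $0$ for $t\le5/2$ and to $1$ for $t\ge3$. Then $\chi u^1$ is the forward solution with source $\chi H+[\Box,\chi]u^1$. The commutator term and $(1-\chi)u^1$ are $O(\e^{p_*})$ and vanish for $t\ge3$. Apply $\Gamma^I$ with $|I|\le s$, and split the source into blocks. Lemma \ref{lem:lin}, (\ref{free}) and (\ref{Hs}) give
\[
[u]_{kj,s}\le C\big(\e2^{-\nu j}+\e^{p_*}2^{-\kappa j}+\delta^2\cN[W]_{kj}\big).
\]
The middle term is at most $C\delta^22^{-\kappa j}N_{00}(W_{00})\le C\delta^2\cN[W]_{kj}$. By (\ref{eW}) and Lemma \ref{lem:rec}(i), we conclude that
\begin{equation}\label{low}
[u]_{kj,s}\le C\delta^2W_{kj}.
\end{equation}

\medskip\noindent{\bf Step 3. The higher order bound.}
For $|I|\le s+q$, the function $v=\Gamma^Iu$ solves
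\begin{equation}\label{top}
\Box v-h^{\alpha\beta}\partial_\alpha\partial_\beta v=G_I .
\end{equation}
Here $h=0$ if $|I|<s+q$. If $|I|=s+q$, then $h$ is the symmetric matrix of the derivatives of $H$ with respect to $\nabla Du$. By (\ref{class}), (\ref{DG}), (\ref{pt}) and (\ref{eta}),
\begin{equation}\label{h}
|h|+|Dh|\le C\delta2^{-k}\eta_{kj}\quad\mbox{on}\ B_{kj}\cap\{t\le T\}.
\end{equation}
The source $G_I$ consists of the terms bounded in Lemma \ref{lem:calc} with $s'=s+q-1$, and of the part of $\sum_i\partial_\lambda H_i\cdot\Gamma^I\Lambda u$ other than $h^{\alpha\beta}\partial_\alpha\partial_\beta v$. This part is at most
\[
C\sum_i|\partial_\lambda H_i|\sum_{|J|\le s+q}(|\Gamma^Ju|+\tr|D\Gamma^Ju|).
\]
So (\ref{boot}), (\ref{Lam}) and (\ref{eta}) yield
\begin{equation}\label{G}
\|G_I\|_{kj,0}\le C\delta^22^{-k-j}\eta_{kj}2^{qj}W_{kj}.
\end{equation}

Fix $(k,j)$. Let $\phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,2]$ and to $0$ on $[4,\infty)$. Multiply (\ref{top}) by $\phi(2^{-j}\rho)v_t$ and integrate. In the flat part of the energy identity, the derivative of the cutoff produces
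\[
2^{-j}\phi'(2^{-j}\rho)\Big(\frac12|Dv|^2+v_tv_r\Big)\le0,
\]
which can be dropped. The term with $h$ is a divergence plus $O((|h|+|Dh|)|Dv|^2)$, and its boundary terms are absorbed because $h$ is small. For $t\le\min(T,2^{k+1})$ we therefore get
\[
\int_{\rho\le2^{j+1}}|Dv(t)|^2dx\le C\e^2+C\sum_{k',j'}\iint\big\{|G_I||Dv|+(|h|+|Dh|)|Dv|^2\big\}\,dxdt'.
\]
The sum runs over the blocks with $k'\le k$ and $j'\le j+1$, and the integrals are over $B_{k'j'}\cap\{t'\le T\}$.

By (\ref{boot}), (\ref{h}) and (\ref{G}), each integral is at most
\[
C\delta^32^{(2q-1)j'}\eta_{k'j'}W_{k'j'}^2 .
\]
Lemma \ref{lem:rec}(i) gives
\[
\sum_{k'=j'}^k\eta_{k'j'}W_{k'j'}^2\le W_{kj'}\,\cN[W]_{kj'}\le CW_{kj'}^2\le C2^{2\nu(j-j')}W_{kj}^2 .
\]
Since $2q-1>2\nu$, we can sum in $j'$. Using also (\ref{eW}), we find
\[
\int_{\rho\le2^{j+1}}|Dv(t)|^2dx\le C\delta^32^{(2q-1)j}W_{kj}^2 .
\]
The function $v$ vanishes for $r\ge t-1$, and $r^{n-1}$ is nondecreasing in $r$. Integration along rays thus gives $\|v(t)\|_{L^2(\rho\le2^{j+1})}\le2^{j+1}\|v_r(t)\|_{L^2(\rho\le2^{j+1})}$. Integrating in $t$, we arrive at
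\begin{equation}\label{high}
[u]_{kj,s+q}\le C\delta^{3/2}2^{qj}W_{kj}.
\end{equation}

Fix $\delta$ so small that (\ref{low}) and (\ref{high}) improve (\ref{boot}) by a factor $1/2$. The finitely many norms in (\ref{boot}) are continuous in $T$. By (\ref{pt}), (\ref{h}) and the equation, the continuation criterion is satisfied. Hence the solution exists up to $t=2^{K+1}$, and $T(\e)\ge T_*(\delta^{-2}\e)$.
\hfill$\Box$

\section{Proof of Theorem \ref{thm2}}

The coefficients will be radial, so the solution is radial by uniqueness. Put
\[
w=r^mu,\qquad z=w+\theta\rho w_t,\qquad \Phi=r^mH,\qquad Z=r^mv .
\]
Thus $Z=z$ or $Z=|w|$, according to the choice of $v$. Define $w^0$ and $z^0$ from $u^0$ in the same way. We shall build a solution of (\ref{S}) from averages of $Z$.

\medskip\noindent{\bf Step 1. The free wave and the coefficients.}
Suppose first that we are not in a Huygens case. For $\rho>3$,
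\[
u^0=\varpi_n\int\{g(y)+f(y)\partial_t\}\{(t-2)^2-|x-y|^2\}^{-m}dy .
\]
Expand in $y$ and use $\int yg\,dy=0$. With a constant $c_*\ne0$, we obtain
\[
w^0=(c_*+o(1))\rho^{-\nu},\qquad\rho w^0_t=(-\nu c_*+o(1))\rho^{-\nu}
\]
as $\rho\to\infty$ and $\rho/t\to0$. Moreover $1-\theta\nu\ne0$, because $\nu\ge3/2$ when $\theta=1$. So, for one sign of the data, there is $\rho_0>3$ such that $z^0\ge c\rho^{-\nu}$ for $\rho\ge\rho_0$ and $t\ge\rho_0\rho$. Choose a compact interval $\widetilde I_0\subset(\rho_0,\infty)$, and put $\zeta_j=2^{-\nu j}$.

In the Huygens cases $z^0=w^0$ vanishes for $\rho\ge3$. As $t\to\infty$, it converges uniformly to the radiation field, a continuous function of $\rho$ which is not identically zero \cite[Section 6.2]{H}. Choose the sign of the data and a compact interval $\widetilde I_0\subset(1,3)$ so that this function is positive on $\widetilde I_0$. Put $\zeta_0=1$ and $\zeta_j=0$ for $j>0$.

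In both cases let $I_0$ be a compact interval in the interior of $\widetilde I_0$. For $j\ge1$, let $I_j=[2^j,2^{j+1}]$ and $\widetilde I_j=[2^{j-1},2^{j+2}]$. Take smooth $\chi_j\ge0$, supported in $\widetilde I_j$ and equal to $1$ on $I_j$, which for $j\ge1$ are dilates of one function.

Let $L$ be a large integer. Call $(k,j)$ \emph{selected} if
\[
j\in\{0,2L,4L,\dots\},\qquad k\in\{L,3L,5L,\dots\},\qquad k>j .
\]
With sums over the selected pairs, set
\[
c_0=\sum\chi_k(\tau)\chi_j(\rho),\qquad c_i=\sum F_i(2^k,2^j)\chi_k(\tau)\chi_j(\rho)\quad(1\le i\le\ell).
\]
Let $\Sigma$ be the union of the selected sets $\{\tau\in\widetilde I_k,\ \rho\in\widetilde I_j\}$. From now on $o(1)$ refers to $L\to\infty$, uniformly on $\Sigma$. Since $\rho/\tau=o(1)$ there, the function (\ref{model}) belongs to $\mathcal H$. Note here that $\Theta(v)=0$ when $|\Lambda u|\le1$. For large $L$ we also have $z^0\ge c\zeta_j$ on $\Sigma\cap\{\rho\in\widetilde I_j\}$.

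\medskip\noindent{\bf Step 2. Positivity.}
By (\ref{rep}),
\begin{equation}\label{w}
w=\e w^0+\frac12\iint_{\tau'\le\tau,\ \rho'\le\rho}\cK(\xi)\Phi\,d\tau'd\rho',
\end{equation}
where $\cK=\cK_{(n-2)/2}$. For $n=1$ this holds with $\cK=1/2$ on $|\xi|<1$ and $\cK=1$ on $\xi<-1$. We have
\[
1-\xi=\frac{(\tau-\tau')(\rho-\rho')}{2rr'},\qquad \xi_t=-\frac{t-t'}{rr'} .
\]
Let both points lie in $\Sigma$, with $\rho\in\widetilde I_j$ and $\tau'\in\widetilde I_{k'}$. Then $|j-k'|\ge L$.

If $k'>j$, then $\rho/\tau'=o(1)$. So $1-\xi=o(1)$ and $\rho\xi_t=o(1)$. As $\cK$ is smooth up to $\xi=1$,
\[
(1+\theta\rho\partial_t)\cK(\xi)=1/2+o(1).
\]

If $k'<j$, then $\tau'/\rho=o(1)$. So $-\xi=(1+o(1))\rho/r'$ is large, and $\rho\xi_t=(1+o(1))\xi$. The kernel equals $1$ for $n=1$ and $0$ for odd $n\ge3$. For even $n$, the function $Q_{m-1}(|\xi|)$ is $|\xi|^{-m}$ times a convergent series in $\xi^{-2}$ with positive constant term. Hence
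\[
(1+\theta\rho\partial_t)\cK(\xi)=c\{(-1)^{n/2-1}(1-\theta m)+o(1)\}|\xi|^{-m}.
\]
This is positive for every even $n$ by the choice of $\theta$.

Fix a large $L$; constants may now depend on it. Differentiating the limits of integration in (\ref{w}) by $\partial_t=\partial_\tau+\partial_\rho$ produces line integrals of $\Phi$ with positive coefficients. Therefore $z=\e z^0+\mathcal P\Phi$ on $\Sigma$, where $\mathcal P$ is a positive operator.

If $v=|u|$, then $\Phi\ge0$ at once. Otherwise, the negative parts satisfy $\Phi_-\le C_Tz_-$ on each compact interval $[2,T]$ of existence. Since $z^0\ge0$ on $\Sigma$, we get
\[
\sup_\Sigma z_-(t)\le C_T\int_2^t\sup_\Sigma z_-(t')\,dt' .
\]
Gronwall's inequality gives $z\ge0$ on $\Sigma$, so again $\Phi\ge0$.

Let $R_{kj}=I_k\times I_j$ in the $(\tau,\rho)$-plane. For selected $(k,j)$ we have shown that
\begin{equation}\label{z}
z\ge c\e\zeta_j+c\,{\sum}'\omega_{jk'}\iint_{R_{k'j'}\cap\{\tau'\le\tau,\ \rho'\le\rho\}}\Phi\,d\tau'd\rho'\quad\mbox{on}\ R_{kj}.
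\end{equation}
Here $\sum'$ runs over the selected pairs with $k'\le k$ and $j'\le j$. The factor $\omega_{jk'}$ equals $2^{-\kappa(j-k')_+}$, except that it is $0$ when $k'<j$ and $n\ge3$ is odd.

\medskip\noindent{\bf Step 3. Averaging.}
Assume $T(\e)>2^{K+2L+2}$, and consider the selected pairs with $k\le K+2L$. Let $y=(y_1,y_2)\in[0,1]^2$ be the increasing affine coordinates on $R_{kj}$. Put
\[
\psi=\prod_{i=1,2}y_i^3(1-y_i)^3,\qquad\varphi=\prod_{i=1,2}(1-y_i)^2,\qquad X_{kj}=\int\varphi Z\,dy .
\]
Then $\int\psi z\,dy\le CX_{kj}$. This is clear if $Z=z$. If $Z=|w|$, it follows by integration by parts. Indeed, $\psi$ vanishes on the boundary, $\psi+|\nabla\psi|\le C\varphi$, and the coefficients of $\rho\partial_t$ in the coordinates $y$ are bounded in $C^1$.

Multiply (\ref{z}) by $\psi$ and integrate. Since $\int_{y'}^1y^3(1-y)^3dy\ge c(1-y')^4$, Fubini's theorem gives
\begin{equation}\label{X0}
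X_{kj}\ge c\e\zeta_j+c\,{\sum}'\omega_{jk'}2^{k'+j'}\int_{R_{k'j'}}\varphi^2\Phi\,dy .
\end{equation}
On $R_{kj}$ we have $2^{k+j}\varphi^2\Phi\ge c\varphi^2N_{kj}(Z)\ge cN_{kj}(\varphi Z)$. By Jensen's inequality,
\begin{equation}\label{X}
X_{kj}\ge cS_{kj},\qquad S_{kj}:=\e\zeta_j+{\sum}'\omega_{jk'}N_{k'j'}(X_{k'j'}).
\end{equation}
Also $\Phi\ge r^m\Theta(v)\ge r^{-m}Z^2-9r^m$ on $R_{kj}$. The term $(k',j')=(k,j)$ of (\ref{X0}) then gives $X_{kj}\ge c2^{-mk}X_{kj}^2-C2^{mk}$. Hence
\begin{equation}\label{size}
X_{kj}\le C2^{mk}.
\end{equation}
This is the only place where $\Theta$ is used.

\medskip\noindent{\bf Step 4. A solution of (\ref{S}).}
Put $Y_{kj}=\e2^{-\nu j}+S_{kj}$, which is nondecreasing in $k$. We claim that
\begin{equation}\label{Y}
{\sum}'2^{-\kappa(j-k')_+}N_{k'j'}(Y_{k'j'})\le CY_{kj}.
\end{equation}
Outside the Huygens cases we have $Y\le2S\le CX$, and (\ref{Y}) follows from (\ref{X}). In the Huygens cases $\nu\ge M+1$, so
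\[
N_{k'j'}(\e2^{-\nu j'})\le2^{-j'}N_{k'0}(\e)\le C2^{-j'}N_{k'0}(X_{k'0}).
\]
Summing in $j'$, we again get $\sum'\omega_{jk'}N_{k'j'}(Y_{k'j'})\le CS_{kj}$. It remains to treat the terms with $k'<j$ for odd $n\ge3$. For these, $\kappa\ge M+1$ gives
\[
2^{-\kappa(j-k')}N_{k'j'}(Y_{k'j'})\le C2^{-(j-k')}N_{j+L,j'}(Y_{j+L,j'}).
\]
Since $j+L\le k$ and $\omega_{j,j+L}=1$, their sum is bounded by the sum already estimated. This proves (\ref{Y}).

For arbitrary $0\le j\le k\le K$, let $\bar j$ be the largest multiple of $2L$ not exceeding $j$. Let $\bar k$ be the smallest odd multiple of $L$ not less than $k$. Set $Y_{kj}=Y_{\bar k\bar j}$. The map $(k,j)\mapsto(\bar k,\bar j)$ preserves the order in each index, moves each index by less than $2L$, and is at most $4L^2$-to-one. By (\ref{doubling}) and (\ref{Y}), the extended array solves (\ref{S}) with $C_0$ independent of $\e$ and $K$.

By (\ref{size}), $Y_{kj}\le C2^{mk}$. Lemma \ref{lem:rec}(ii) now gives $K\le K(c\e)$. We conclude that $T(\e)\le2^{2L+3}T_*(c\e)$.
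\hfill$\Box$

\section{Proofs of Theorem \ref{thm3} and Theorem \ref{thm4}}

In this section $T=2^K$, $K\ge8$ and $\e<1$. The upper bounds use only (\ref{S}). They therefore apply to (\ref{model}) without $\Theta$, as stated in the introduction.

\subsection{Proof of Theorem \ref{thm3}}

Now $N_{kj}(z)=2^{-Ak-bj}z^p$. In view of Lemma \ref{lem:rec} and $E(2T)\le CE(T)$, it suffices to prove two assertions.
\begin{itemize}
\item[(a)] If $\e^{p(p-1)}E(T)\le1$, then (\ref{S}) has a solution with $C_0\le C$ and $Y_{kj}\le C2^{mk}$.
\item[(b)] If (\ref{S}) has a solution, then $\e^{p(p-1)}E(T)\le C$, where $C$ depends on $C_0$.
\end{itemize}
Set $P_j(\beta)=\sum_{i=0}^j(1+j-i)^d2^{\beta i}$, which is nondecreasing in $j$ and $\beta$. In the cases of (\ref{E1}) with $\gamma\ge0$,
\begin{equation}\label{EP}
E(T)\approx P_K(\gamma-\sigma)^{p-1}P_K(\gamma).
\end{equation}
Summing a geometric series, we also have
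\begin{equation}\label{geo}
\sum_{l=i}^j2^{-\kappa(j-l)-Al}\approx(1+j-i)^d2^{-\bar A(j-i)-Ai}.
\end{equation}

To prove (a), we take $Y=\e2^{-\nu j}+\e^pV$. It is enough to find $V$ with
\begin{equation}\label{V}
\cN[2^{-\nu j}]\le CV,\qquad\cN[V]\le CE(T)V,\qquad V_{kj}\le C2^{mk}E(T)^{1/p}.
\end{equation}

\medskip\noindent{\bf Case 1. $A>0$.}
The sum $\sum_{l>j}2^{-Al}$ is bounded by a constant times the right side of (\ref{geo}). So, for any positive sequence $Z_j$,
\[
\cN[2^{-\bar Aj}Z_j]_{kj}\le C2^{-\bar Aj}\sum_{i=0}^j(1+j-i)^d2^{\gamma i}Z_i^p .
\]
Take $V=2^{-\bar Aj}P_j(\gamma-\sigma)$. The choice $Z_j=2^{-\sigma j/p}$ gives the first bound in (\ref{V}). If $\gamma\ge0$, the other two follow from (\ref{EP}) and the monotonicity of $P_j(\beta)$. If $\gamma<0$, they follow from $P_j(\gamma-\sigma)\approx(1+j)^d$, because $\bar A>0$ when $d=1$.

\medskip\noindent{\bf Case 2. $A=0<\kappa$ and $b<0$.}
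Here $d=0$, $\gamma=-b>0$ and $m>0$. Take $V=(1+k-j)P_j(\gamma-\sigma)$. Since $\sum_{l\le k}2^{-\kappa(j-l)_+}\le C(1+k-j)$, the first bound in (\ref{V}) holds, and
\[
\cN[V]_{kj}\le C(1+k-j)P_j(\gamma-\sigma)^p\sum_{i=0}^k2^{\gamma i}(1+k-i)^p\le CE(T)V_{kj}.
\]
The third bound follows from (\ref{EP}) and $1+k\le C2^{mk}$.

\medskip\noindent{\bf Case 3. The remaining cases with $A\le0$.}
Put
\[
U(\beta)=\sum_{0\le i\le l\le K}2^{-Al-\beta i}\approx\left\{
\begin{array}{ll}
E_0(T)&\mbox{if}\ \beta>0,\\
E_0(T)\log T&\mbox{if}\ \beta=0,\\
T^{-A-\beta}&\mbox{if}\ \beta<0.
\end{array}\right.
\]
Take the constant $V=U(b+p\nu)\le U(b)$. Then $\cN[2^{-\nu j}]\le V$ and $\cN[V]\le V^pU(b)$. It remains to check that $V^{p-1}U(b)\approx E(T)$. For $b\ge0$ this is (\ref{E2}). For $b<0$ it is (\ref{E1}), because here $b+p\nu=\sigma-\gamma$ and $E_0(T)=T^{-A}(\log T)^d$. This completes the proof of (a).

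\medskip
For (b) we need an elementary fact. Let $J$ consist of $q$ consecutive integers, and let $d'\in\{0,1\}$. For positive $Z_j$,
\begin{equation}\label{ode}
Z_j\ge c\sum_{i\in J,\ i\le j}(1+j-i)^{d'}Z_i^p\ \mbox{on}\ J
\quad\mbox{implies}\quad q^{1+d'}\min_JZ^{p-1}\le C .
\end{equation}
Indeed, $\psi_j=q^{-2}(1+\max J-j)^2$ satisfies
\[
\sum_{j\in J,\ j\ge i}(1+j-i)^{d'}\psi_j\ge cq^{1+d'}\psi_i^2\ge cq^{1+d'}\psi_i^p .
\]
By Jensen's inequality, the mean $X$ of $\psi Z$ over $J$ obeys $X\ge cq^{1+d'}X^p$. Also $X\ge\frac13\min Z$, and (\ref{ode}) follows. With a product of two such test functions, the same proof applies to an unweighted double sum over a $q_1\times q_2$ rectangle. It then gives $q_1q_2\min Z^{p-1}\le C$.

Let $Y$ solve (\ref{S}). Replacing $Y$ by $C_0^{-1}$ times the left side of (\ref{S}), we may assume that it is nondecreasing in $k$.

\medskip\noindent{\bf Case I. $A>0$ or $b<0$.}
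There is nothing to prove if $\gamma<0$, so let $\gamma\ge0$. By (\ref{geo}), $Z_j=2^{\bar Aj}Y_{jj}$ satisfies
\[
Z_j\ge c\e2^{-\sigma j/p}+c\sum_{i=0}^j(1+j-i)^d2^{\gamma i}Z_i^p .
\]
Inserting the first term into the second, we get
\[
Z_j\ge c\e^pP_j(\gamma-\sigma).
\]
If $\gamma>0$, the term $i=j=K$ gives $T^\gamma Z_K^{p-1}\le C$. If $\gamma=0$, apply (\ref{ode}) on $K/2\le j\le K$, where $P_j(-\sigma)\approx P_K(-\sigma)$. In both cases (b) follows from (\ref{EP}).

\medskip\noindent{\bf Case II. $A\le0<b$.}
We have $Y_{k0}\ge c\e+c\sum_{l\le k}2^{-Al}Y_{l0}^p$. For $A<0$ use the term $l=k=K$, and for $A=0$ use (\ref{ode}). Both give $\e^{p-1}E_0(T)\le C$, which is (b).

\medskip\noindent{\bf Case III. $A\le0=b$.}
Let $\mathcal R$ be the set of $(k,j)$ with $K/4\le j\le K/2$, where $k=K$ if $A<0$ and $3K/4\le k\le K$ if $A=0$. The terms of $\cN[Y]$ with $k'\ge K/2$ and $j'\le K/4$ give
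\[
\min_{\mathcal R}Y\ge c\e^pE_0(T)\sum_{0\le i\le K/4}2^{-p\nu i}.
\]
The factor $2^{-\kappa(j-k')_+}$ equals $1$ for any two points of $\mathcal R$. If $A<0$, apply (\ref{ode}) to $Z_j=T^{-A/(p-1)}Y_{Kj}$. If $A=0$, apply its version for rectangles. We obtain
\[
KE_0(T)\min_{\mathcal R}Y^{p-1}\le C .
\]
The last two inequalities imply (b), and Theorem \ref{thm3} is proved.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm4}}

Denote the asserted limit by $e_*$, and set
\[
w=\max\{\e T^{-\nu},\ \e^{p_1}T^{-\bar A_1},\dots,\e^{p_\ell}T^{-\bar A_\ell}\}.
\]
The inequality $T\le\e^{-e_*}$ is equivalent to
\begin{equation}\label{vertex}
T^{-A_i}\e^{p_i-1}\le1\quad\mbox{and}\quad T^{-A_i-b_i}w^{p_i-1}\le1\quad\mbox{for all}\ i.
\end{equation}

Suppose that $Y$ solves (\ref{S}). Then $Y_{00},Y_{K0}\ge c\e$. The free term and the terms $(k',j')=(0,0),(K,0)$ give $Y_{KK}\ge cw$. The inequalities $N_{K0}(Y_{K0})\le C_0Y_{K0}$ and $N_{KK}(Y_{KK})\le C_0Y_{KK}$ then yield (\ref{vertex}) with $C$ in place of $1$. Hence $T_*(\e)\le C\e^{-e_*}$.

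Conversely, assume (\ref{vertex}). Then $\e T^{-\nu}\le w\le\e$, so $Y_{kj}=\e(w/\e)^{j/K}$ lies between $\e2^{-\nu j}$ and $\e$. Each monomial of $\cN[Y]_{kj}/Y_{kj}$ has the form
\[
2^{-\kappa(j-k')_+-A_ik'-b_ij'}\,Y_{k'j'}^{p_i}/Y_{kj}.
\]
Its logarithm is affine on each of the simplices
\[
0\le j'\le k'\le j\le K,\qquad 0\le j'\le j\le k'\le K.
\]
At their vertices the monomial takes the values
\[
\e^{p_i-1},\quad\e^{p_i}T^{-\kappa}/w,\quad\e^{p_i-1}T^{-A_i},\quad\e^{p_i}T^{-A_i}/w,\quad T^{-A_i-b_i}w^{p_i-1}.
\]
All of them are at most $1$. So (\ref{S}) holds with $C_0=1+\ell(K+1)^2$, and Lemma \ref{lem:rec}(ii) gives $K\le K(\e/(2C_0^2))$.

Finally, let $0<e<e_*$ and $K=\lfloor e\log_2(1/\e)\rfloor$. For small $\e$ we have $2^K\le(2C_0^2\e)^{-e_*}$. The previous paragraph, with $2C_0^2\e$ in place of $\e$, shows that $K\le K(\e)$. Letting $e\to e_*$ completes the proof.
\hfill$\Box$

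\end{document}
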